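\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Hom}{\overrightarrow{\mathrm{Hom}}}
\newcommand{\N}{\overrightarrow{\mathcal N}}
\newcommand{\outN}{\overrightarrow{N}}
\newcommand{\inN}{\overleftarrow{N}}
\newcommand{\tourn}{\overrightarrow{K_n}}
\newcommand{\tourm}{\overrightarrow{K_m}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Short proofs for directed Hom complexes]{Short proofs of vanishing and collapsibility\\ for complexes of directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

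\begin{abstract}
Neighborhood complexes and homomorphism complexes of directed graphs were studied by Dochtermann and Singh, who obtained two main results. The neighborhood complex of an oriented graph with at most $2n+2$ vertices is $n$-Leray, and the complex of homomorphisms from any digraph to a transitive tournament is empty or collapsible. We give short, self-contained proofs of both. The first becomes a count of facets whose only topological input is the Mayer--Vietoris sequence. For the second we delete homomorphisms in decreasing lexicographic order, and the observation that makes this a collapse also gives all reconfiguration distances. We note that the vanishing theorem fails if loops are permitted, as they are in its original statement, and our proof gives the sharp bound in that case too.
\end{abstract}

\maketitle

\section{Introduction}

Topological methods entered graph coloring through Lov\'asz's neighborhood complex \cite{Lov}, which Babson and Kozlov \cite{BK} later studied as one member of a family of homomorphism complexes. Dochtermann and Singh \cite{DS} developed the corresponding theory for digraphs. Its basic objects are a simplicial complex $\N(G)$ generated by the out-neighborhoods of $G$, and a polyhedral complex $\Hom(G,H)$ whose vertices are the homomorphisms $G\to H$. Edge paths in the latter record how one homomorphism can be reconfigured into another.

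Two statements are designated as main results in \cite{DS}. One is a vanishing theorem for the homology of $\N(G)$ \cite[Theorem 4.12]{DS}. Its proof prunes the digraph twice, following each pruning with an application of Dowker duality \cite{Dow}. It ends with three cases, which rely on a directed version of a theorem of Kahle \cite{Kah}, itself proved with closure maps of posets. The Leray property is then deduced separately from its characterization by links. The other main result is the collapsibility of $\Hom(G,\tourn)$, where $\tourn$ is the transitive tournament \cite[Theorem 5.2]{DS}. This is proved by induction on $n$, with a discrete Morse matching for each sink of $G$. A further argument with four cases bounds the diameter. We know of no other proofs of these two theorems, and our purpose is to give simpler ones.

\subsection{Our results}

We begin with the vanishing theorem. A digraph is \emph{simple} if no two distinct vertices are joined in both directions, and \emph{oriented} if in addition it has no loops.

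\begin{theorem}[Theorem \ref{thm:leray}, Example \ref{ex:sharp}]
Let $G$ be a simple digraph and let $n\ge 0$. Then $\N(G)$ is $n$-Leray, and in particular $\tilde H_i(\N(G))=0$ for all $i\ge n$, under either of the following hypotheses.
\begin{enumerate}
\item $G$ has no loops and $|V(G)|\le 2n+2$.
\item $|V(G)|\le 2n$.
\end{enumerate}
Both bounds are sharp for every $n\ge1$.
\end{theorem}

Part (1) is Theorem 4.12 together with Corollary 4.13 of \cite{DS}, with one necessary correction. The definition preceding those statements allows loops, although the degree count in the proof assumes that there are none. With loops the statements are false: a directed triangle with a loop at each vertex has a circle as its neighborhood complex, while $3\le 2\cdot1+2$. Part (2) is the correct bound when loops are allowed.

As in \cite{DS}, the theorem comes from playing indegrees against outdegrees. The simplification is that nonzero homology in degree $i$ directly produces $i+2$ vertices of outdegree greater than $i$, and $i+2$ vertices of indegree greater than $i$. In a small digraph these two sets must meet, and a common vertex has too many neighbors. We never modify the digraph, and we need neither Dowker duality nor Kahle's theorem. All induced subcomplexes are handled at once.

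The two sets are supplied by Lemma \ref{lem:facets}, whose proof combines familiar devices. Passing to a link in a vertex-minimal subcomplex with nonzero homology is standard in work on regularity; see \cite{BC} and \cite[Lemma 3.1]{CKV}. Gaining one facet at each link is the mechanism behind a collapsibility bound of Matou\v sek and Tancer \cite{MT}, in the form proved by Lew \cite{Lew}. What matters here is to keep track of the sizes of these facets and of how many contain each vertex.

Our second proof concerns transitive tournaments.

\begin{theorem}[Theorem \ref{thm:collapse}, Corollary \ref{cor:distance}]
Let $G$ be a digraph that admits a homomorphism to $\tourn$.
\begin{enumerate}
\item The complex $\Hom(G,\tourn)$ is collapsible.
\item The distance between $f$ and $g$ in its $1$-skeleton is $|\{v:f(v)\ne g(v)\}|$. In particular the diameter is at most $|V(G)|$.
\end{enumerate}
\end{theorem}

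This recovers Theorems 5.2 and 5.4 of \cite{DS}. Both parts come from looking at the first vertex where two homomorphisms disagree, and no discrete Morse theory or induction on $n$ is needed. The idea of repeatedly deleting a vertex that lies in a single maximal cell is taken from work on cellular resolutions by Nagel and Reiner \cite[Lemma 6.4]{NR} and by Braun, Browder and Klee \cite[Lemma 3.8]{BBK}. We show that it applies to $\Hom(G,\tourn)$ for every $G$.

\subsection{Paper outline}

Section \ref{sec:defs} fixes notation. Sections \ref{sec:nbd} and \ref{sec:tourn} contain the two proofs and are independent of each other. Section \ref{sec:further} records two small extensions. No result from the papers cited above is used in any proof.

\section{Definitions and objects of study}\label{sec:defs}

\subsection{Digraphs and their complexes}

A \emph{digraph} $G$ is a finite set $V(G)$ with a relation $E(G)\subseteq V(G)\times V(G)$. We write $u\to v$ for $(u,v)\in E(G)$ and put
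\[
\outN(v)=\{w:v\to w\},\qquad \inN(v)=\{u:u\to v\}.
\]
The faces of the \emph{neighborhood complex} $\N(G)$ are the subsets of the sets $\outN(v)$. The \emph{transitive tournament} $\tourn$ is the set $[n]=\{1,\dots,n\}$ with the relation $<$.

A \emph{cell} of $\Hom(G,H)$ assigns a nonempty set $\alpha(v)\subseteq V(H)$ to each $v\in V(G)$, in such a way that $\alpha(u)\times\alpha(v)\subseteq E(H)$ whenever $u\to v$. Geometrically it is the product of the simplices on the sets $\alpha(v)$. The face relation $\alpha\le\beta$ means that $\alpha(v)\subseteq\beta(v)$ for all $v$. Thus the vertices are the homomorphisms $G\to H$, and two of them span an edge exactly when they differ at a single vertex of $G$.

\subsection{Links and collapses}

Complexes are finite, and $\tilde H$ denotes reduced integral homology. For a simplicial complex $X$ and a set $W$ of vertices, $X[W]$ consists of the faces contained in $W$. We call $X$ \emph{$n$-Leray} if $\tilde H_i(X[W])=0$ for all $W$ and all $i\ge n$.

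For a vertex $v$, let $X-v$ consist of the faces avoiding $v$. The \emph{star} $\st(v)=\{\sigma:\sigma\cup\{v\}\in X\}$ is a cone, and the \emph{link} is $\lk(v)=\st(v)\cap(X-v)$. The facets (maximal faces) of $\lk(v)$ are the sets $F\setminus\{v\}$, where $F$ is a facet of $X$ containing $v$. Since $X=(X-v)\cup\st(v)$, we have the exact Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
\tilde H_i(X-v)\longrightarrow\tilde H_i(X)\longrightarrow\tilde H_{i-1}(\lk(v)).
\end{equation}

A cell of a polyhedral complex is \emph{free} if it is a proper face of exactly one maximal cell. A \emph{collapse} deletes a free cell along with all cells containing it. A complex is \emph{collapsible} if a sequence of collapses reduces it to a point.

\section{Neighborhood complexes and vanishing homology}\label{sec:nbd}

The boundary of an $(i+1)$-simplex has $i+2$ facets, and each of its $i+2$ vertices lies in $i+1$ of them. Homology in degree $i$ always forces at least this much.

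\begin{lemma}\label{lem:facets}
Let $i\ge0$, and let $X$ be a simplicial complex with $\tilde H_i(X[W])\neq0$ for some $W$. Call a facet \emph{large} if it has at least $i+1$ vertices. Then
\begin{enumerate}
\item $X$ has at least $i+2$ large facets;
\item $X$ has at least $i+2$ vertices that each lie in at least $i+1$ large facets.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $W$ minimal. Distinct facets of $X[W]$ extend to distinct facets of $X$, so we may assume $X=X[W]$. We use induction on $i$. For $i=0$, minimality makes $X$ a pair of isolated points, and both claims hold.

Let $i\ge1$ and let $v$ be any vertex. By minimality $\tilde H_i(X-v)=0$, so \eqref{eq:MV} gives $\tilde H_{i-1}(\lk(v))\ne0$. By induction $\lk(v)$ has at least $i+1$ facets of size at least $i$. Hence $v$ lies in at least $i+1$ large facets of $X$. Some large facet $F$ avoids $v$, since otherwise every $i$-cycle would lie in the cone $\st(v)$ and be a boundary. This proves (1). As $v$ was arbitrary and $X$ has at least $|F|+1\ge i+2$ vertices, (2) follows as well.
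\end{proof}

\begin{thm}\label{thm:leray}
Let $n\ge0$. If $G$ is an oriented graph with at most $2n+2$ vertices, or a simple digraph with at most $2n$ vertices, then $\N(G)$ is $n$-Leray.
\end{thm}

\begin{proof}
Suppose an induced subcomplex of $\N(G)$ has nonzero homology in some degree $i\ge n$. Every facet of $\N(G)$ has the form $\outN(u)$, and it contains $v$ exactly when $u\in\inN(v)$. So by Lemma \ref{lem:facets} each of the sets
\[
\{v:|\outN(v)|\ge i+1\},\qquad \{v:|\inN(v)|\ge i+1\}
\]
has at least $i+2$ elements. Since $|V(G)|\le 2i+2$, some vertex $v$ belongs to both. If $G$ is oriented, then $\outN(v)$, $\inN(v)$ and $\{v\}$ are pairwise disjoint, so $|V(G)|\ge2i+3$. If $G$ is only assumed simple, then $\outN(v)\cap\inN(v)\subseteq\{v\}$, so $|V(G)|\ge 2i+1$. Either way the hypothesis is contradicted.
\end{proof}

Sharpness for oriented graphs is shown in \cite[Proposition 5.1]{DS}, where the examples are tournaments. If we do not insist on tournaments, one construction serves for both bounds.

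\begin{example}\label{ex:sharp}
Take vertices $a_0,\dots,a_{n+1},b_0,\dots,b_{n+1}$, with $a_j\to b_k$ whenever $j\ne k$. The neighborhood complex is the boundary of the simplex on the $b_k$, an $n$-sphere. It is unchanged by either of the following identifications.
\begin{enumerate}
\item Setting $a_0=b_0$ gives an oriented graph with $2n+3$ vertices.
\item For $n\ge1$, setting $a_0=b_1$, $a_1=b_2$ and $a_2=b_0$ gives a digraph with $2n+1$ vertices. The three merged vertices induce a directed triangle with loops, and every other vertex is a source or a sink. Hence this digraph is simple.
\end{enumerate}
\end{example}

\section{Tournaments and reconfiguration}\label{sec:tourn}

Let $G$ be a digraph with a homomorphism to $\tourn$. Sorting $V(G)$ by the values of one such homomorphism gives a linear order in which $u$ precedes $v$ whenever $u\to v$. Fix this order, and let $\prec$ be the resulting lexicographic order on homomorphisms: $g\prec f$ if $g(v)<f(v)$ at the first vertex $v$ where they differ.

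The $\prec$-largest vertex of a cell $\alpha$ is the homomorphism $\max\alpha$ given by $v\mapsto\max\alpha(v)$. For a homomorphism $f$, put
\[
\beta_f(v)=\{c\in[n]:\ c\le f(v),\text{ and } f(u)<c \text{ whenever }u\to v\}.
\]
The largest element of this set is $f(v)$.

\begin{lemma}\label{lem:box}
Let $f$ and $g$ be homomorphisms $G\to\tourn$.
\begin{enumerate}
\item $\beta_f$ is a cell, and a cell $\alpha$ satisfies $\max\alpha=f$ if and only if $f\le\alpha\le\beta_f$.
\item If $g\prec f$ and $v$ is the first vertex where they differ, then $g(v)\in\beta_f(v)\setminus\{f(v)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An assignment $\alpha$ with $\max\alpha=f$ is a cell exactly when $f(u)<c$ for all $u\to v$ and $c\in\alpha(v)$, that is, when $\alpha(v)\subseteq\beta_f(v)$ for all $v$. This gives (1). For (2) we have $g(v)<f(v)$. If $u\to v$, then $u$ precedes $v$, so $f(u)=g(u)<g(v)$.
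\end{proof}

\begin{thm}\label{thm:collapse}
For every digraph $G$, the complex $\Hom(G,\tourn)$ is collapsible unless it is empty.
\end{thm}

\begin{proof}
List the homomorphisms as $f_0\prec\dots\prec f_r$, and let $X_k$ consist of the cells whose vertices all lie in $\{f_0,\dots,f_k\}$. Then $X_r$ is the whole complex and $X_0$ is a point. The cells of $X_k$ containing $f_k$ are those with $\max\alpha=f_k$, so by Lemma \ref{lem:box}(1) the only maximal one is $\beta_{f_k}$. For $k\ge1$, Lemma \ref{lem:box}(2) with $g=f_0$ shows that $\beta_{f_k}\ne f_k$. Thus $f_k$ is free in $X_k$, and $X_k$ collapses to $X_{k-1}$.
\end{proof}

Each of these steps can be split into collapses that remove only two cells. Fix $v$ and $c\in\beta_{f_k}(v)\setminus\{f_k(v)\}$, pair the cells between $f_k$ and $\beta_{f_k}$ by adding or removing $c$ at $v$, and delete the pairs in order of decreasing dimension.

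\subsection{Reconfiguration}

The same lemma produces shortest paths.

\begin{cor}\label{cor:distance}
The distance between $f$ and $g$ in the $1$-skeleton of $\Hom(G,\tourn)$ equals the number of vertices at which they differ.
\end{cor}

\begin{proof}
An edge changes one value, so the distance is at least this number. Conversely, suppose $g\prec f$, and take $v$ as in Lemma \ref{lem:box}(2). Changing $f(v)$ to $g(v)$ gives a vertex of the cell $\beta_f$ that is adjacent to $f$ and has one disagreement fewer with $g$. Induction on the number of disagreements completes the proof.
\end{proof}

\subsection{Mixed subdivisions}

The remaining result of \cite{DS} on these complexes is its Proposition 5.6, which goes back to \cite{DE}. For completeness we include a proof, which is the classical northwest corner rule for transportation problems. Let $\Delta^d$ be the simplex of probability vectors on $\{0,\dots,d\}$, and let $\Delta^S$ be the face spanned by a subset $S$. The \emph{staircase subdivision} of $m\Delta^d$ has cells $\Delta^{S_1}+\dots+\Delta^{S_m}$, where the $S_j$ are nonempty and $\max S_j\le\min S_{j+1}$.

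\begin{prop}
For $1\le m\le n$ there is a homeomorphism $\Hom(\tourm,\tourn)\to m\Delta^{n-m}$ that carries the cells onto those of the staircase subdivision.
\end{prop}

\begin{proof}
Subtract $j$ from the labels in the $j$th factor. A point of $\Hom(\tourm,\tourn)$ then becomes a tuple $(\nu_1,\dots,\nu_m)$ of points of $\Delta^{n-m}$ with $\max\supp\nu_j\le\min\supp\nu_{j+1}$. Send it to $x=\sum_j\nu_j$. In terms of the partial sums $C_j(c)=\nu_j(0)+\dots+\nu_j(c)$, the support condition says that $C_{j+1}(c)>0$ implies $C_j(c)=1$. Hence each $x\in m\Delta^{n-m}$ has exactly one preimage, given by
\[
C_j(c)=\min\{1,\max\{0,\ x_0+\dots+x_c-j+1\}\}.
\]
A continuous bijection of compact Hausdorff spaces is a homeomorphism, and the cells have the stated images by construction.
\end{proof}

\section{Further thoughts}\label{sec:further}

\subsection{Digraphs with opposite edges}

The proof of Theorem \ref{thm:leray} uses simplicity only in its final count. For an arbitrary digraph it shows that $\N(G)$ is $n$-Leray provided that at most $n+1$ vertices have outdegree greater than $n$, or that at most $n+1$ vertices have indegree greater than $n$. No bound on $|V(G)|$ is required.

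\subsection{Other targets}

Remark 5.3 of \cite{DS} raises the question of other acyclic targets for which Theorem \ref{thm:collapse} holds. Let $H$ be a loopless digraph on $[n]$ with $\outN(1)\supseteq\dots\supseteq\outN(n)$. Every edge $(a,b)$ has $a<b$, since otherwise $b\in\outN(a)\subseteq\outN(b)$. These digraphs are the cointerval graphs of \cite{DE}, with edges directed upward. By the nesting, a condition $\alpha(u)\times\alpha(v)\subseteq E(H)$ need only be checked at the largest element of $\alpha(u)$. So Lemma \ref{lem:box} holds for $H$ once $f(u)<c$ is replaced by $(f(u),c)\in E(H)$ in the definition of $\beta_f$. Theorem \ref{thm:collapse} and Corollary \ref{cor:distance} then hold for $\Hom(G,H)$ with the same proofs.

\end{document}
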